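\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[a4paper,margin=.9in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\DWP}{\mathrm{DWP}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\mt}{m_{\mathrm{try}}}
\newcommand{\bD}{\bar\Delta}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem*{model}{LSS model}

\title{Provable Recovery of Overlapping Boolean Interactions from Random Forests, with Finite Samples and Dependent Features}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Features that often occur together on the paths of a Random Forest (RF) are commonly reported as interacting. Behr, Wang, Li and Yu justified this practice in the Locally Spiky Sparse (LSS) model. They showed that the depth-weighted prevalence (DWP) of a set of signed features asymptotically attains its upper bound exactly when the set is a union of Boolean interactions. Their theorem needs disjoint interactions, independent features, balanced splits and no bootstrap, and it gives no sample size. We prove a finite-sample theorem for arbitrary overlaps. For every LSS function and almost every choice of thresholds, the sets that attain the bound are the \emph{pivotal} sets, which we define without reference to a representation of the function. The result allows the bootstrap and every $\mt<p$. For $s$ signal features in disjoint interactions, $\exp\{O(s+(p/\mt)\log 2s)\}\log p$ samples suffice, and neither the order of the exponent nor the factor $\log p$ can be improved. We then show that the characterization by DWP fails without balanced splits, and that dependence can hide all signal features from the forest. Finally, a prevalence computed along the paths of training points recovers the pivotal sets from Breiman's unmodified forest with $O(\log p)$ samples. This holds for independent features and for a class of strongly dependent ones.
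\end{abstract}

\section{Introduction}

Random Forests \cite{breiman} are used to generate scientific hypotheses as well as to predict. In genomics, iterative Random Forests (iRF) \cite{basu} and related methods search the decision paths of a forest for groups of features that act jointly. Such a search is useful only if one knows which groups it returns, and how much data it needs.

\textbf{The LSS model.} Behr, Wang, Li and Yu \cite{behr} studied this question for regression functions that are linear combinations of Boolean threshold rules. They defined the depth-weighted prevalence of a signed set $S^\pm$ and proved that it is at most $2^{-|S^\pm|}$. Their main theorem says that, in the limit, the unions of interactions are exactly the sets that reach this bound. Their algorithm LSSFind is therefore consistent. They left overlapping interactions and correlated features open. Both are common in applications, where one gene takes part in several mechanisms and neighboring markers are dependent.

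\textbf{Our contributions.}

1) We identify the sets that attain the bound when interactions overlap arbitrarily (Theorem~\ref{thm:dwp}). They are the sets on which every member always changes the regression function. We need a positive margin, which holds automatically in the model of \cite{behr} and for almost all thresholds in general. The unchanged LSSFind then recovers every family of positive interactions in which features keep their signs and no interaction contains another.

2) The guarantee is non-asymptotic. It allows the bootstrap, a growing number of signal features, and all $1\le\mt\le p-1$, and it needs no assumption on tree depth. We give an explicit sample size (Theorem~\ref{thm:find}) and lower bounds of the same order in the exponent (Proposition~\ref{prop:lower}).

3) One would like to remove balanced splits and independence as well. For DWP, neither can simply be dropped (Propositions~\ref{prop:endcut} and \ref{prop:hidden}). We introduce the \emph{tail prevalence} and prove that it recovers the same sets from Breiman's forest as it stands (Theorem~\ref{thm:tp}). The features may be dependent, provided that the dependence is bounded and does not mask a signal feature. This covers totally positive designs with monotone effects, and block designs with one interaction per block.

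\textbf{Existing theoretical works on RF.} The closest result after \cite{behr} is that of Vuk, Ihlo and Behr \cite{vuk}, who recover the interactions that are active at a given test point. They keep all the assumptions of \cite{behr}. Our tail prevalence averages a variant of their path prevalence over training points, so it weights paths by sample counts, as iRF does. Fr\"ohlich, Durst and Behr \cite{losaw} address correlation in feature importance by reweighting the samples within nodes.

A second line of work asks when greedy trees learn the regression function. Chi et al.\ \cite{chi} assume a sufficient impurity decrease in every cell, and our condition D2 is a feature-wise relative of theirs. For binary features, Brutzkus, Daniely and Malach \cite{bdm} show that marginal effects do not vanish under perturbed product distributions. Blanc, Lange and Tan \cite{blt} use the link between marginal effect and influence for monotone functions. Tan, Klusowski and Balasubramanian \cite{tkb} prove lower bounds by coupling a greedy path with a symmetric one. We use these three ideas in Propositions~\ref{prop:conditions} and \ref{prop:hidden}. Feature subsampling along a path of a population tree is treated as a stochastic process in \cite{mei,soonaye}, with the aim of studying risk, tree complexity and feature importance.

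Section~\ref{sec:model} introduces the model and the pivotal sets, and Section~\ref{sec:rf} defines the forests and the two prevalences. Section~\ref{sec:main} states the main results and Section~\ref{sec:limits} shows their limits. A discussion follows in Section~\ref{sec:disc}, and the proofs are in Section~\ref{sec:proofs}.

\section{LSS model with overlapping interactions}\label{sec:model}

The data $\cD=\{(x_i,y_i)\}_{i=1}^n$ are i.i.d.\ copies of $(X,Y)\sim P$, with $X\in(0,1]^p$ and $p\ge2$. Each coordinate of $X$ is uniform; for continuous marginals this is a change of scale. Throughout, $|Y|\le1$. A \emph{signed set} $S^\pm\subset[p]\times\{-1,+1\}$ is nonempty and contains each feature at most once. We write $S$ for its set of features.

\begin{model}
Fix $c\in(0,1/2)$ and thresholds $\gamma_k\in[c,1-c]$. Let $z_k(x)=-1$ if $x_k\le\gamma_k$, and $z_k(x)=+1$ otherwise. The regression function is nonconstant and has the form
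\[
f(x)=\E(Y\mid X=x)=\beta_0+\sum_{j=1}^J\beta_j\prod_{(k,b)\in S_j^\pm}\1(z_k(x)=b).
\]
The signed sets $S_j^\pm$ are the \emph{basic signed interactions}; a singleton is counted with both of its signs. The signal features are $K=\bigcup_jS_j$, and $s=|K|$.
\end{model}

We do not restrict the overlaps. Thus $f(x)=g(z(x))$, where $g$ may be any nonconstant function on $\{-1,+1\}^p$ that depends only on the coordinates in $K$. Let $\partial_kg(z)$ be the value of $g$ with $z_k$ set to $+1$, minus its value with $z_k$ set to $-1$. A \emph{face} of the cube is obtained by fixing some coordinates. The face of $S^\pm$ fixes $z_k=b$ for each $(k,b)\in S^\pm$.

\begin{definition}[Pivotal sets and live features]
A signed set $S^\pm$ is \emph{pivotal} if $\partial_kg(z)\ne0$ for every $k\in S$ and every $z$ in the face of $S^\pm$. A feature $k$ is \emph{live} on a face if the face does not fix $k$ and $\partial_kg$ is not identically zero on it.
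\end{definition}

Overlapping interactions need not be identifiable from $f$ \cite{behr}, but the pivotal sets are. We use the following constants:
\begin{itemize}
\item $B=\max g-\min g\le2$, and $\beta_*$ is the smallest nonzero value of $|\partial_kg(z)|$.
\item $\pi$ is the largest number in $(0,1]$ with the following property. For every non-pivotal $S^\pm$, at least a fraction $\pi$ of the vertices $z$ of its face have $\partial_kg(z)=0$ for some $k\in S$. Always $\pi\ge2^{1-s}$.
\item The \emph{margin} $\lambda$ is the minimum of $|\E[\partial_kg(z(X))\mid z(X)\in a]|$ over all faces $a$ and all $k$ live on $a$, computed for $X$ uniform on $(0,1]^p$.
\end{itemize}

\begin{proposition}\label{prop:structure}
Suppose that each feature has the same sign in all the $S_j^\pm$ that contain it. Suppose also that, for each $k$, no nonempty sum of coefficients $\beta_j$ with $k\in S_j$ is zero.
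\begin{enumerate}
\item[(a)] $S^\pm$ is pivotal if and only if each $k\in S$ lies in some $S_j$ whose other signed features all belong to $S^\pm$.
\item[(b)] The minimal pivotal sets are the minimal basic signed interactions.
\item[(c)] If no feature lies in more than $r$ interactions, then $\pi\ge2^{-r}$.
\item[(d)] If the $S_j$ are disjoint, the pivotal sets are the union signed interactions of \cite{behr}, that is, the signed sets that are unions of basic signed interactions.
\end{enumerate}
\end{proposition}

The condition on the coefficients holds when they are all positive, and also for almost every coefficient vector. Our first results concern independent features.
\begin{itemize}
\item[C1] (Uniformity) $X$ is uniform on $(0,1]^p$.
\item[C2] (Positive margin) $\lambda>0$.
\end{itemize}
For dependent features, let $\E_R,\Var_R,\Cov_R$ refer to $P$ conditioned on $X$ lying in a rectangle $R$. The marginal and the total effect of feature $k$ in $R$ are
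\[
\bD_k(R)=\sup_\theta\Var_R\big(\E_R[f\mid\1(X_k\le\theta)]\big),\qquad V_k(R)=\E_R\big[\Var_R(f\mid X_{-k})\big].
\]
\begin{itemize}
\item[D1] (Bounded dependence) The conditional density of $X_K$ given the other features lies in $[\kappa,1/\kappa]$, for some $\kappa>0$.
\item[D2] (No masking) For some $\zeta>0$, $\bD_k(R)\ge\zeta V_k(R)^2$ for all $k\in K$ and all rectangles $R$ of positive probability.
\end{itemize}
D1 allows $\kappa$ to be small, and it does not restrict the dependence among the noise features. Recall that a density $\varphi$ is MTP$_2$ if $\varphi(x\wedge x')\varphi(x\vee x')\ge\varphi(x)\varphi(x')$ for all $x,x'$.

\begin{proposition}\label{prop:conditions}\leavevmode
\begin{enumerate}
\item[(a)] For every $g$, C2 holds for Lebesgue-almost every threshold vector.
\item[(b)] If $g$ is monotone in each coordinate, in either direction, then $\lambda\ge\beta_*c^{s-1}$. This includes disjoint interactions, and positive interactions in which features keep their signs. In both cases $\beta_*\ge\min_{j\ge1}|\beta_j|$.
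\item[(c)] Suppose that, after reflecting some coordinates, $X$ has a positive MTP$_2$ density and $f$ is nondecreasing. Then D2 holds with $\zeta=1$.
\item[(d)] Suppose that D1 holds, and that the features fall into independent groups such that each $S_j$ lies in a group of its own. Then D2 holds with $\zeta=\kappa^8$.
\end{enumerate}
\end{proposition}

For example, take a Gaussian AR(1) vector with any correlation in $[0,1)$, condition it on a fixed cube, and rescale its marginals. It satisfies D1 with $\kappa$ independent of $p$, because each coordinate interacts with at most two others. By (c), it satisfies D2 whenever all signs agree and all $\beta_j$ are positive.

\section{Prevalence in an RF tree ensemble}\label{sec:rf}

\subsection{Review of RF}

Each tree $T$ is grown on $n_*\le n$ observations, drawn from $\cD$ with or without replacement. This includes the bootstrap and the use of the full sample. Let $P_n$ and $P_*$ be the empirical distributions of $\cD$ and of the resample. Splitting a rectangle $R$ at $x_k=\theta$ gives children $R_l$ and $R_r$. For a distribution $Q$, the weighted and the relative impurity decrease are
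\[
\Delta_Q(R;k,\theta)=\frac{Q(R_l)Q(R_r)}{Q(R)}\big(\E_Q[Y\mid R_l]-\E_Q[Y\mid R_r]\big)^2,\qquad \bD_Q=\frac{\Delta_Q}{Q(R)}\le1.
\]
Both are zero if a child has no mass. Note that $\bD_k(R)=\sup_\theta\bD_P(R;k,\theta)$.

At each node, a uniformly random set $M$ of $\mt$ candidate features is drawn. The tree takes the admissible split on a candidate that maximizes $\Delta_{P_*}$. Ties between features are broken by an independent random order, and ties between thresholds by a fixed rule. In \emph{Breiman's forest}, a split is admissible if both children contain resampled points. In the \emph{balanced forest}, which implements the balance assumption of \cite{behr}, each child must also have at least a fraction $c$ of the volume. A node is a leaf if its responses are all equal or no candidate has an admissible split. We write
\[
\alpha=\mt/p,\qquad q=1-\alpha.
\]

\subsection{Depth-weighted prevalence (DWP)}

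Walk down $T$ by tossing a fair coin at each node, with sign $-1$ for left and $+1$ for right. Let $\hat{\mathcal F}_\epsilon$ contain $(k,b)$ if the first split on $k$ along the path has $\Delta_{P_*}>\epsilon$ and the path takes direction $b$ there. As in \cite{behr,vuk},
\[
\DWP_\epsilon(S^\pm)=\Pr(S^\pm\subset\hat{\mathcal F}_\epsilon\mid\cD)\le2^{-|S|}.
\]
LSSFind returns the minimal signed sets of size at most $s_{\max}$ that satisfy $2^{|S|}\DWP_\epsilon(S^\pm)\ge1-\eta$.

\subsection{Tail prevalence}

Let $\hat\gamma_k^-$ and $\hat\gamma_k^+$ be the order statistics of feature $k$ of ranks $\lceil cn/4\rceil$ and $\lfloor(1-c/4)n\rfloor$. The \emph{tail region} $A(S^\pm)$ consists of the $x$ with $x_k\le\hat\gamma_k^-$ for all $(k,-1)\in S^\pm$, and $x_k>\hat\gamma_k^+$ for all $(k,+1)\in S^\pm$. We say that $k$ is \emph{recorded} for $x$ if one of the first $d$ nodes on the path of $x$ is split on $k$ with $\bD_{P_*}>\epsilon$.

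\begin{definition}[Tail prevalence]
\[
\TP_{\epsilon,d}(S^\pm)=\frac{\sum_{i:\,x_i\in A(S^\pm)}\Pr(\text{every $k\in S$ is recorded for }x_i\mid\cD)}{\max\{\#\{i:x_i\in A(S^\pm)\},\ \epsilon n\}}\in[0,1].
\]
\end{definition}

Like DWP, this is an average over trees and can be read off a fitted forest.

\section{Main results}\label{sec:main}

\textbf{Illustrative example.} Write $u_k=\1(x_k\le\gamma_k)$ and let $f=(u_1u_2+u_2u_3)/2$. Suppose that a path goes left whenever it splits on feature 1 or 2. Its cell cannot become pure until it has split on both, so $\{(1,-1),(2,-1)\}$ attains the bound. The set $\{(2,-1)\}$ does not. Feature 2 may fail to be a candidate until the path has gone right on features 1 and 3, and then it no longer matters. The set $\{(1,-1),(2,-1),(3,+1)\}$ is pivotal although it is not a union of interactions. So the characterization of \cite{behr} has to change under overlap. The minimal pivotal sets are still the two basic interactions.

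\begin{theorem}\label{thm:dwp}
Assume C1 and C2, and consider the balanced forest with $1\le\mt\le p-1$. Let $d\ge s$ be an integer, $0<\epsilon\le\lambda^2c^d/32$ and $\delta\in(0,1)$. Put
\[
b_d=s\,q^{d-s+1},\qquad G=\Big(\sum_{i=0}^{s-1}q^{-i}\Big)^{-1},\qquad \nu=\frac{\epsilon^{3/2}}{8sB^2},\qquad h=\Big\lceil\frac1c\log\frac4\epsilon\Big\rceil.
\]
There is an absolute constant $C_0$ such that, if
\begin{equation}\label{eq:n}
n_*\ge C_0\,\nu^{-2}\big(h\log(hp/\nu)+\log(1/\delta)\big),
\end{equation}
then with probability at least $1-\delta$ the following hold for all signed sets at once.
\begin{itemize}
\item (Pivotal lower bound) If $S^\pm$ is pivotal, then $2^{|S|}\DWP_\epsilon(S^\pm)\ge1-b_d-\delta$.
\item (Non-pivotal upper bound) Otherwise, $2^{|S|}\DWP_\epsilon(S^\pm)\le1-\pi(G-b_d)+\delta$.
\end{itemize}
\end{theorem}

\textbf{Proof sketch.} Near the root, each cell is close to a face of the cube. A live feature is split whenever one is a candidate. One martingale bounds the time until no live feature is left. A second shows that a feature which does not matter at the vertex chosen by the coins stays unused with probability about $G$ or more.

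\begin{theorem}\label{thm:find}
In the setting of Theorem~\ref{thm:dwp}, take
\[
d=2s+\big\lceil\alpha^{-1}\log(8s^2/\pi)\big\rceil,\qquad\epsilon=\lambda^2c^d/32,\qquad\pi G/4\le\eta<3\pi G/4.
\]
There is a constant $C$, depending only on $c$, such that if
\[
n_*\ge C^d\,B^4\lambda^{-6}\log^2(4/\lambda)\,\log(p/\delta),
\]
then with probability at least $1-\delta$, LSSFind returns exactly the minimal pivotal sets of size at most $s_{\max}$. Under the hypotheses of Proposition~\ref{prop:structure}, if no $S_j$ is contained in another, these are the basic signed interactions of size at most $s_{\max}$.
\end{theorem}

\begin{proof}
We have $G\ge q^{s-1}/s$ and $q\le e^{-\alpha}$, so $b_d\le\pi G/8$. Apply Theorem~\ref{thm:dwp} with $\delta$ replaced by $\min\{\delta,\pi G/8\}$. Then $2^{|S|}\DWP_\epsilon$ is at least $1-\pi G/4$ on pivotal sets and at most $1-3\pi G/4$ on the others. It remains to check \eqref{eq:n}. Since $q\ge1/p$, we have $\log(8/(\pi G))=O(s\log p)$. Also, $h$ and $\log(h/\nu)$ are $O(d\log(4/\lambda))$, and $\nu^{-2}=O(s^2B^4\lambda^{-6}c^{-3d})$. The last assertion is Proposition~\ref{prop:structure}(b).
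\end{proof}

\textbf{Remark 1.} In the model of \cite{behr}, the interactions are disjoint and $|\beta_j|\ge C_\beta$. Hence $\pi\ge1/2$ and $\lambda\ge C_\beta c^{s-1}$, and Theorem~\ref{thm:find} needs
\begin{equation}\label{eq:rate}
n_*\ge\exp\Big\{C'\Big(s+\frac p{\mt}\log 2s\Big)\Big\}\log(p/\delta),\qquad C'=C'(c,C_\beta).
\end{equation}
That paper assumes $\alpha,q\ge C_m$ and obtains the gap $C_m^s/2$. Ours is $\pi G\ge\frac12q^{s-1}\max\{\alpha,1/s\}$, which is never smaller. For $\alpha=1/s$ it is at least $1/(2es)$, compared with at most $s^{-s}/2$. As a function of $\epsilon$, the error in the lower bound has exponent $\log(1/q)/\log(1/c)$ in place of $C_m^{2s}/\log(1/c)$. Since $\DWP_\epsilon$ is nonincreasing in $\epsilon$, the term $b_d$ can be dropped from the upper bound as $n\to\infty$.

The next theorem removes the balance constraint and allows dependence.

\begin{theorem}\label{thm:tp}
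Consider Breiman's forest with $\alpha_0\le\alpha\le1-\alpha_0$, where $\alpha_0>0$. Assume either C1 and C2, or D1 and D2. For every sufficiently small $\epsilon>0$ there is a $\Gamma>0$ with the following property. For every $\eta\in(0,\Gamma)$ and every sufficiently large $d$, there is a $C$ such that if $n_*\ge C\log(p/\delta)$, then with probability at least $1-\delta$,
\[
\TP_{\epsilon,d}(S^\pm)\ge1-\eta\ \text{ for all pivotal }S^\pm,\qquad\TP_{\epsilon,d}(S^\pm)\le1-\Gamma\ \text{ for all other }S^\pm.
\]
The constants depend on the problem only through $s,c,\beta_*,\alpha_0$ and either $\lambda$ or $(\kappa,\zeta)$. In particular they do not depend on $p$ or $\delta$.
\end{theorem}

\textbf{Remark 2.} Thresholding $\TP_{\epsilon,d}$ at $1-\eta$ and keeping the minimal sets gives the same recovery as in Theorem~\ref{thm:find}. Under dependence, noise features can have large impurity decreases, and signal features can be split at wrong thresholds. The proof excludes neither. It shows that such splits cannot replace a pivotal feature, and that any other feature is avoided with probability bounded away from zero.

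\section{Sharpness and violations of the assumptions}\label{sec:limits}

\subsection{Sample size and the range of $\mt$}

\begin{proposition}\label{prop:lower}\leavevmode
\begin{enumerate}
\item[(a)] Assume C1 and $Y\in\{-1,+1\}$. Let $f=\beta\prod_{k\in S_1}\1(x_k\le1/2)$, with $|S_1|=s$ and $0<\beta\le1$. Any procedure that finds $S_1$ with probability at least $1/2$, whatever $S_1$ is, needs
\[
n\ge2^s\beta^{-2}\big(\tfrac12\log(p-s+1)-\log2\big).
\]
\item[(b)] For any data, either forest, any signed set of size $s$ and any integer $D\ge1$,
\[
2^s\,\DWP_\epsilon(S^\pm)\le(1+sq^D)^{-1}+n2^{s-D}.
\]
\end{enumerate}
\end{proposition}

Take $D=\lceil\log_2n\rceil+s+3$ in (b). If $\alpha\le1/2$, a rescaled DWP of at least $3/4$, as obtained in the proof of Theorem~\ref{thm:find}, forces $\log_2n+s+4\ge\log(5s/3)/(2\alpha)$. Together with (a), this shows that both terms in the exponent of \eqref{eq:rate} are needed, as is the factor $\log p$.

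For a fixed model, Theorem~\ref{thm:dwp} shows that the bound $2^{-|S|}$ is attained in the limit if $\alpha\log(n_*/\log p)\to\infty$. By (b), it can be attained only if $\alpha\log n\to\infty$. At the other end, $\mt=p$ fails because the root can be forced to use a single feature \cite{behr}.

\subsection{Unbalanced splits}

The end-cut preference of CART \cite{cart} sends the coin-tossing path into tiny cells.

\begin{proposition}\label{prop:endcut}
Assume C1, fix $p$ and $\mt<p$, and let $f=\beta\1(x_1\le\gamma_1)$ with $\beta\ne0$. Grow Breiman's forest on the full sample. For every fixed $\epsilon>0$,
\[
2\,\DWP_\epsilon(\{(1,-1)\})\le1-q/2+o_P(1).
\]
\end{proposition}

\subsection{Masking}

\begin{proposition}\label{prop:hidden}
Suppose that $Y\in\{-1,+1\}$, that the noise features are i.i.d.\ and independent of $(X_K,Y)$, and that $\E(Y\mid X_k)$ is constant for each $k\in K$. Then for either forest and every $S^\pm$ that contains a signal feature,
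\[
\E\,\DWP_\epsilon(S^\pm)\le\frac{s\lceil2\log_2n\rceil}{p-s+1}+\frac1n,\qquad\E\,\TP_{\epsilon,d}(S^\pm)\le\frac{sd}{\epsilon(p-s+1)}.
\]
These hypotheses hold for each of the following:
\begin{enumerate}
\item[(a)] $f=u_1u_2+(1-u_1)(1-u_2)$, under C1, with thresholds $1/2$;
\item[(b)] $f=(u_1u_2u_3+u_4u_5u_6)/2$, under a suitable design that satisfies D1.
\end{enumerate}
\end{proposition}

So C2 cannot be dropped. Part (b) shows that the theorem of \cite{behr} does not extend to general dependent features, even for two disjoint positive interactions and bounded densities. The proof shows that, when $p\gg\log n$, a typical coin-tossing path contains no signal feature at all.

\section{Discussion}\label{sec:disc}

For independent features, overlap is no obstacle. Outside a null set of thresholds, path prevalence detects the pivotal sets, and it does so with a number of samples logarithmic in $p$. The pivotal sets do not determine nested interactions, since $u_1+u_2$ and $u_1+u_2+u_1u_2$ have the same ones. For dependent features, some condition against masking is unavoidable.

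Several questions remain. We have not shown that D2 is the weakest such condition, and D1 excludes untruncated Gaussian copulas. The constants in Theorem~\ref{thm:tp} grow very quickly with $s$, so that theorem is sharp only in its dependence on $p$. Our lower bounds treat the two factors in \eqref{eq:rate} separately, and we do not claim that the dependence on $\lambda$ is optimal. As in \cite{behr}, the valid tuning parameters depend on constants of the model.

\section{Proofs}\label{sec:proofs}

\subsection{The population case: live features}

Shrinking a face never makes a feature live, and $g$ restricted to a face depends only on the live features.

Fix a vertex $\xi\in\{-1,+1\}^p$ and let $0<q<1$. Consider random faces $a_0\supset a_1\supset\dots\supset a_d$, where $a_0$ is the whole cube. At step $t$, a uniformly random set $M_t$ of $\mt$ features is drawn independently of the past. If it contains no feature live on $a_t$, then $a_{t+1}=a_t$ and we call the step \emph{idle}. Otherwise one live feature $k\in M_t$ is chosen, by any rule, and $a_{t+1}$ fixes $z_k=\xi_k$.

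\begin{lemma}\label{lem:pop}
(a) The face $a_d$ has a live feature with probability at most $b_d$.
(b) If $\partial_kg(\xi)=0$, then with probability at least $G-b_d$, feature $k$ is neither fixed by $a_d$ nor live on it.
\end{lemma}

\begin{proof}
Let $r_t\le s$ be the number of live features on $a_t$. Given $r_t=r$, the step is idle with probability $q_r=\binom{p-r}{\mt}/\binom p{\mt}\le q^r$. Otherwise $r_{t+1}\le r-1$.

(a) Let $I_t$ count the idle steps before time $t$. For $r\ge1$,
\[
q_r\frac rq+(1-q_r)(r-1)\le r-1+rq^{r-1}-(r-1)q^r\le r,
\]
where the last step is the inequality of arithmetic and geometric means. So $r_tq^{-I_t}$ is a supermartingale. If $r_d\ge1$, at most $s-1$ steps were not idle, and thus $r_dq^{-I_d}\ge q^{-(d-s+1)}$. Markov's inequality gives (a).

(b) Whenever $k$ is live, so is another feature. Otherwise $\partial_kg$ would be a nonzero constant on $a_t$, which contains $\xi$.

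Put $G_r=\alpha q^{r-1}/(1-q^r)$. This sequence decreases, with $G_1=1$ and $G_s=G$. Let $\Psi_t$ be $G_{r_t}$ if $k$ is live on $a_t$, zero if $k$ is fixed, and one otherwise. Suppose $k$ is live and $r_t=r\ge2$. With probability $q-q_r$, the set $M_t$ contains a live feature but not $k$, and then $\Psi_{t+1}\ge G_{r-1}$. The conditional mean of $\Psi_{t+1}$ is therefore at least
\[
q_rG_r+(q-q_r)G_{r-1}\ge q^rG_r+(q-q^r)G_{r-1}=G_r.
\]
In the other two states $\Psi_t$ stays constant. Hence $\E\Psi_d\ge\Psi_0\ge G$. Finally, $\Psi_d$ is at most the indicator of the event in (b) plus $\1(r_d\ge1)$. Now apply (a).
\end{proof}

\subsection{The finite sample case}

\subsubsection{Uniform convergence}

Let $\mathcal R_h$ be the set of products of intervals $(l_k,r_k]$, at most $h$ of which differ from $(0,1]$. Call $Q$ \emph{$(h,\nu)$-accurate} if $|\sqrt{Q(R)}-\sqrt{P(R)}|\le\nu$ for all $R\in\mathcal R_h$, and $|\sqrt{\Delta_Q}-\sqrt{\Delta_P}|\le\nu$ for all splits with both children in $\mathcal R_h$. The next lemma needs neither independent features nor balanced splits.

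\begin{lemma}\label{lem:conc}
Let $h\ge1$ and $\nu,\delta\in(0,1)$ satisfy \eqref{eq:n}. With probability at least $1-\delta$ over $\cD$, the distribution $P_n$ is $(h,\nu)$-accurate and
\[
\Pr(P_*\text{ is }(h,\nu)\text{-accurate}\mid\cD)\ge1-\delta.
\]
\end{lemma}

\begin{proof}
Consider the average $\bar U$ of $N$ variables in $[0,1]$ with mean $\mu$, drawn independently or without replacement. By Hoeffding \cite{hoeffding}, the probability that $\bar U$ lies at $t$ or further from $\mu$, on the side of $t$, is at most $e^{-N\,\mathrm{kl}(t,\mu)}$. Here $\mathrm{kl}$ is the Bernoulli divergence, and $\mathrm{kl}(t,\mu)\ge(\sqrt t-\sqrt\mu)^2$. Thus
\[
\Pr\big(|\sqrt{\bar U}-\sqrt\mu|\ge u\big)\le2e^{-Nu^2}.
\]
Take $u=\nu/24$ and $\phi_R^\pm(x,y)=\frac12(1\pm y)\1(x\in R)$. Use the grid of mesh $1/L$, where $L=\lceil2h/u^2\rceil$. There are at most $(p(L+1)^2)^h$ grid rectangles in $\mathcal R_h$. Apply the inequality and a union bound, first to $P_n$ against $P$, and then, given $\cD$, to $P_*$ against $P_n$. With the stated probabilities, $|\sqrt{Q\phi_R^\pm}-\sqrt{P\phi_R^\pm}|\le2u$ for all grid rectangles and $Q\in\{P_n,P_*\}$.

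The marginals are uniform, so each $R\in\mathcal R_h$ lies between two grid rectangles whose difference has probability at most $u^2$. The bound therefore holds for all $R\in\mathcal R_h$, with $3u$ in place of $2u$. In other words, the vector
\[
v_Q(R)=\Big(\sqrt{Q\phi_R^+},\sqrt{Q\phi_R^-}\Big)
\]
is within $3\sqrt2\,u$ of $v_P(R)$. Its norm is $\sqrt{Q(R)}$, which gives the first requirement.

Let $(r,\psi)$ and $(r',\psi')$ be the polar coordinates of $v_Q(R_l)$ and $v_Q(R_r)$. Then
\[
\sqrt{\Delta_Q}=\frac{rr'}{\sqrt{r^2+r'^2}}\,|\cos2\psi-\cos2\psi'|.
\]
The fraction is at most $\min(r,r')$ and is $1$-Lipschitz in each radius. So the radial and angular components of the gradient in either vector are at most $2$, and the expression is $2\sqrt2$-Lipschitz in each vector. The total error is at most $24u=\nu$.
\end{proof}

\subsubsection{Cells follow faces}

Let $R_0,R_1,\dots$ be the cells along a path, in either forest. We attach faces to them, starting from the whole cube $a_0$. If $R_t$ is split on a feature that is live on $a_t$, then $a_{t+1}$ fixes that feature to the direction taken. Otherwise $a_{t+1}=a_t$. A feature live on $a_t$ has not been split before, since it was live on all earlier faces.

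\begin{lemma}\label{lem:faces}
Assume C1 and C2, and let $P_*$ be $(h,\nu)$-accurate. Let $v\in(0,1]$, $0<\epsilon\le\lambda^2cv/32$ and $\nu\le\epsilon^{3/2}/(8sB^2)$. Suppose that $t\le h$ and that $R_0,\dots,R_{t-1}$ have volume at least $v$.
\begin{enumerate}
\item[(a)] The set $W_t=\{x\in R_t:z(x)\notin a_t\}$ satisfies $P(W_t)\le2s\nu/\sqrt\epsilon\le\epsilon/(4B^2)$.
\item[(b)] If $P(R_t)\ge v$ and $k$ is live on $a_t$, then $\Delta_P(R_t;k,\gamma_k)\ge\lambda^2cP(R_t)/8\ge4\epsilon$.
\item[(c)] If $k$ is not live on $a_t$, then $\Delta_P(R;k,\theta)\le\epsilon/4$ for all rectangles $R\subset R_t$ and all $\theta$. Also, $V_k(R_t)\le B^2P(W_t)/P(R_t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first derive (b) and (c) from (a). Define $f_t(x)$ by evaluating $g$ at $z(x)$, with the coordinates fixed by $a_t$ overwritten by their fixed values. Then $f_t$ depends only on the live features, $|f-f_t|\le B$, and $f_t=f$ on $R_t\setminus W_t$.

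For (c), note that $\sqrt{\Delta_P(R;k,\theta)}$ is the $L^2(P)$ norm of the projection of $f$ onto a function supported on $R$. That function is constant on each child and has mean zero. By C1, the projection of $f_t$ onto it vanishes. Hence $\Delta_P\le B^2P(W_t)\le\epsilon/4$. Also $V_k(R_t)\le\E_{R_t}(f-f_t)^2$, because $f_t$ does not depend on $x_k$.

For (b), the $k$th side of $R_t$ is $(0,1]$. So $\E_{R_t}[f\mid X_k]$ is a step function, with one jump of size $\tau=\E_{R_t}\partial_kg(z(X))$ at $\gamma_k$. Direct calculation gives, as in \cite{behr},
\[
\Delta_P(R_t;k,\theta)=P(R_t)\,\tau^2\,\psi(\theta),\qquad
\psi(\theta)=\begin{cases}(1-\gamma_k)^2\theta/(1-\theta),&\theta\le\gamma_k,\\ \gamma_k^2(1-\theta)/\theta,&\theta\ge\gamma_k.\end{cases}
\]
No live feature has been split, so the corresponding jump for $f_t$ is at least $\lambda$ in absolute value. The two jumps differ by at most $2BP(W_t)/v\le\epsilon/(2Bv)\le\lambda/2$, where we used $\lambda\le B$. Since $\psi(\gamma_k)=\gamma_k(1-\gamma_k)\ge c/2$, we get (b).

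We prove (a) by induction on $t$, starting from $W_0=\emptyset$. Suppose that $t<h$, that $P(R_t)\ge v$, and that $R_t$ is split on a live feature $k$ at $\hat\theta$. Since $\nu\le\sqrt\epsilon/256$, part (b) shows that the split at $\gamma_k$ has positive empirical decrease. It is therefore admissible in both forests, and accuracy gives
\[
\sqrt{\Delta_P(R_t;k,\hat\theta)}\ge\sqrt{\Delta_P(R_t;k,\gamma_k)}-2\nu.
\]
The formula for $\psi$ gives $\sqrt{\psi(\theta)/\psi(\gamma_k)}\le1-|\theta-\gamma_k|/2$. With (b), this yields $|\hat\theta-\gamma_k|\le2\nu/\sqrt\epsilon$. Thus $W_{t+1}$ is covered by at most $s$ slabs of this width, one for each fixed feature.
\end{proof}

\subsection{Combining results: proof of Theorem~\ref{thm:dwp}}

Fix $\cD$ in the event of Lemma~\ref{lem:conc}, and fix an accurate resample. Inaccurate resamples account for the terms $\pm\delta$.

Following \cite{behr}, draw a uniform vertex $\xi$. Let the path take direction $\xi_k$ at its first split on $k$, and use fresh coins at repeated splits. This is the path that defines DWP. The event $S^\pm\subset\hat{\mathcal F}_\epsilon$ requires $\xi$ to lie in the face of $S^\pm$. Hence $2^{|S|}\DWP_\epsilon(S^\pm)$ is the probability of this event when $\xi$ is uniform on that face. Now condition on $\xi$.

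Cells of depth less than $d$ have volume at least $v=c^{d-1}$, and $h\ge d$. So Lemma~\ref{lem:faces} applies for all $t\le d$. Together with accuracy, it gives two facts.
\begin{enumerate}
\item[(i)] For $t<d$, a feature live on $a_t$ has an admissible split of $R_t$ with $\Delta_{P_*}\ge(2\sqrt\epsilon-\nu)^2>\epsilon$.
\item[(ii)] For $t\le d$, a feature not live on $a_t$ has $\Delta_{P_*}<\epsilon$ for every split of $R_t$ or of a descendant.
\end{enumerate}
For nodes of depth less than $h$, (ii) follows from $\Delta_{P_*}\le(\sqrt\epsilon/2+\nu)^2$. A deeper node lies in a cell of depth $h$, whose volume is at most $(1-c)^h\le\epsilon/4$. Its $P_*$-mass, and hence its decrease, is again at most $(\sqrt\epsilon/2+\nu)^2$.

If $t<d$ and $a_t$ has a live feature, then $R_t$ is not a leaf. Indeed, its responses are not all equal, by (i). Moreover the midpoint split on any feature is admissible, since both halves have volume at least $c^d>\nu^2$. By (i) and (ii), the split is on a live feature exactly when one is a candidate. So the faces $a_t$, held constant after a leaf, form a process as in Lemma~\ref{lem:pop}. Every feature fixed by $a_d$ enters $\hat{\mathcal F}_\epsilon$ with sign $\xi_k$.

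Let $S^\pm$ be pivotal. Then $\partial_kg(\xi)\ne0$ for each $k\in S$, and $\xi\in a_d$. So each $k\in S$ is fixed by $a_d$ or live on it. If no feature is live, then $S^\pm\subset\hat{\mathcal F}_\epsilon$. Lemma~\ref{lem:pop}(a) gives the lower bound.

Let $S^\pm$ be non-pivotal. With probability at least $\pi$ over $\xi$, some $k\in S$ has $\partial_kg(\xi)=0$. In the event of Lemma~\ref{lem:pop}(b), this feature is never split while it is live. By (ii), it never enters $\hat{\mathcal F}_\epsilon$. This gives the upper bound. \qed

\subsection{Breiman's forest: proof of Theorem~\ref{thm:tp}}

Under C1 and C2, put $\kappa=1$ and $\zeta=\lambda^2c/8$. In both cases let
\[
\rho=\kappa(c/8)^s,\qquad V_0=\kappa^2\beta_*^2(c/2)^s,\qquad 0<\epsilon\le\min\{\rho/2,\ \zeta V_0^2/3\}.
\]
We choose $\Gamma$ and $d\ge s$ below. After that we apply Lemma~\ref{lem:conc} with $h=2d$, a small $\nu$, and $\min\{\delta,\nu\}$ in place of $\delta$. This requires $n_*\ge C\log(p/\delta)$. We write $o(1)$ for terms that tend to zero with $\nu$, uniformly in $p$ and $S^\pm$, while $\epsilon$ and $d$ stay fixed.

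\subsubsection{Reduction to the path of a new point}

Fix $\cD$ in the event of Lemma~\ref{lem:conc}. If $|S|>d$, then $S^\pm$ is not pivotal and its tail prevalence is zero. So let $|S|\le d$ and $A=A(S^\pm)$. By accuracy, every empirical tail has length in $[c/8,c/2]$.

For a given tree, the points of $A$ for which all of $S$ is recorded form a union of at most $2^d$ disjoint rectangles in $\mathcal R_{2d}$. So we may replace $P_n$ by $P$ in the numerator of $\TP$ at a cost $o(1)$. We may also fix an accurate resample, at a further cost $o(1)$.

Let $X'$ be a new point, with cells $R_0,\dots,R_d$ held constant after a leaf. The law of this path does not change if all nodes of depth $t$ share one candidate set $M_t$ and one tie-breaking order. Given all of these, the cells generate a filtration, and $X'$ has law $P(\cdot\mid R_t)$ at time $t$.

Call a cell \emph{heavy} if $P(R)\ge\sqrt\nu$. There are at most $2^d$ possible cells $R_d$, so all cells on the path are heavy with probability $1-o(1)$. On a heavy cell of depth less than $d$, accuracy gives
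\begin{equation}\label{eq:rel}
\big|\sqrt{\bD_{P_*}}-\sqrt{\bD_P}\big|\le2\nu/\sqrt{P(R)}=o(1)
\end{equation}
for all splits. On such a cell of the path we also have
\begin{equation}\label{eq:vis}
\bD_l(R_t)\ge\zeta V_l(R_t)^2-o(1)\qquad\text{for all }l\in K.
\end{equation}
Under D2 this is immediate. Under C1 and C2, apply Lemma~\ref{lem:faces} with $v=\sqrt\nu$, and with $\lambda^2cv/32$ as its $\epsilon$. Its hypothesis on $\nu$ holds when $\nu$ is small. Live features then have $\bD_l\ge\zeta\ge\zeta V_l^2$, and all others have $V_l=O(\nu^{1/4})$.

\subsubsection{An energy bound and a comparison}

Given the candidate sets and orders, $\E_{R_t}f$ is a martingale. The conditional variance of each increment is $\bD_P$ of the split made at $R_t$, or zero at a leaf. The expectations of these quantities therefore sum to at most $\Var f\le1$. On a heavy cell, \eqref{eq:rel} shows that this quantity is at least $\max_{l\in M_t}\bD_l(R_t)-o(1)$. The same holds at a leaf, where all empirical decreases vanish.

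Since $M_t$ is independent of $R_t$, it contains the best feature of a given set $L$ with probability at least $\alpha_0$. Hence, for $d'\le d$,
\begin{equation}\label{eq:energy}
\sum_{t<d'}\E\max_{l\in L}\bD_l(R_t)\le\frac{1+o(1)}{\alpha_0}\le\frac2{\alpha_0}.
\end{equation}
If $k\notin L$, the same argument applies conditionally on $k\notin M_0\cup\dots\cup M_{d'-1}$. This conditioning only raises the inclusion probabilities of the other features.

Next, let $U_R$ be the uniform distribution on the projection of $R$ to the coordinates $K$. By D1, given $X\in R$ and the noise features, $X_K$ has a density in $[\kappa^2,\kappa^{-2}]$ with respect to $U_R$. Let $V_l^U(R)$ be the total effect under $U_R$. As $V_l(R)=\inf_\phi\E_R(f-\phi(X_{-l}))^2$, we get
\begin{equation}\label{eq:compare}
V_l(R)\ge\kappa^2V_l^U(R),\qquad\E_R(f-y)^2\le\kappa^{-2}\E_{U_R}(f-y)^2\quad(y\in\mathbb R).
\end{equation}
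We also use the following observation, for $l\in K$:
\begin{equation}\label{eq:tail}
\text{if $R$ contains a point with $x_l\le c/2$, then }U_R(z_l=-1)\ge c/2.
\end{equation}
Indeed, the $l$th side either lies in $(0,\gamma_l]$ or contains $[c/2,c]$. The symmetric statement holds for the upper tail.

\subsubsection{Pivotal sets}

Here $S\subset K$, so $P(A)\ge\rho\ge2\epsilon$. The denominator of $\TP$ is therefore the number of training points in $A$.

Let $k\in S$ and $X'\in A$, and suppose that $k$ has not been split before $R_t$. By \eqref{eq:tail}, all other features of $S$ have their prescribed signs with $U_{R_t}$-probability at least $(c/2)^{s-1}$. In that event $|\partial_kg|\ge\beta_*$. So $V_k^U(R_t)\ge\beta_*^2(c/2)^s$, and $V_k(R_t)\ge V_0$ by \eqref{eq:compare}. If $R_t$ is heavy, \eqref{eq:vis} gives $\bD_k(R_t)\ge2\epsilon$.

By \eqref{eq:rel}, a first split on $k$ at a heavy cell is therefore recorded. If $k$ is not split at all and the cells are heavy, then $\sum_{t<d}\bD_k(R_t)\ge2\epsilon d$. By \eqref{eq:energy} with $L=\{k\}$, this has probability at most $1/(\alpha_0\epsilon d)$. Summing over $k\in S$ gives
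\[
\TP_{\epsilon,d}(S^\pm)\ge1-\frac s{\alpha_0\epsilon\rho d}-o(1).
\]
This is at least $1-\eta$ if $d\ge2s/(\alpha_0\epsilon\rho\eta)$ and $\nu$ is small.

\subsubsection{Non-pivotal sets}

If $A$ contains fewer than $\epsilon n/2$ training points, then $\TP\le1/2$. So assume otherwise. Then $P(A)\ge\epsilon/4$.

Choose $k\in S$ and $z^*$ in the face of $S^\pm$ with $\partial_kg(z^*)=0$, and put $g^*=g(z^*)$. Let $A^*$ be the part of $A$ in which each feature $l\in K\setminus S$ lies in the tail of length $c/2$ on the side $z_l^*$. By D1,
\[
P(A^*)\ge\rho P(A)\ge\rho\epsilon/4.
\]
Define
\[
\omega_t=\max_{l\ne k}\bD_l(R_t),\qquad Z_t=\E_{R_t}(f-g^*)^2.
\]
We claim that, if $t<d$ and $R_t$ is heavy and meets $A^*$, then
\begin{equation}\label{eq:pure}
Z_t\le C_1\sqrt{\omega_t}+o(1),\qquad C_1=2s(2/c)^s\kappa^{-4}\zeta^{-1/2}.
\end{equation}
To see this, work under $U=U_{R_t}$. Let $\phi=\E_U[f\mid X_k]$, or $\phi=\E_Uf$ if $k\notin K$. The Efron--Stein inequality \cite{es} bounds the variance of a function of independent variables by the sum of its total effects. Applied conditionally on $X_k$, it gives
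\[
\E_U(f-\phi)^2\le\sum_{l\in K\setminus\{k\}}V_l^U(R_t)\le s\kappa^{-2}\sqrt{\omega_t/\zeta}+o(1),
\]
where we used \eqref{eq:vis} and \eqref{eq:compare}. Consider the event that $z_l=z_l^*$ for all $l\in K\setminus\{k\}$. It is independent of $\phi$ and has probability at least $(c/2)^s$, by \eqref{eq:tail}. On it, $f=g^*$, because $\partial_kg(z^*)=0$. Thus
\[
\E_U(\phi-g^*)^2\le(2/c)^s\,\E_U(f-\phi)^2.
\]
Now $\E_U(f-g^*)^2=\E_U(f-\phi)^2+\E_U(\phi-g^*)^2$, and \eqref{eq:compare} yields \eqref{eq:pure}.

Choose $d_0$, independently of $d$, so that
\[
\frac{2C_1}\epsilon\sqrt{\frac2{\alpha_0d_0}}\le\frac{\rho\epsilon}{16},
\]
and require $d\ge d_0$. Let $H$ be the event that $k\notin M_0\cup\dots\cup M_{d_0-1}$. It is independent of $X'$ and has probability $q^{d_0}\ge\alpha_0^{d_0}$. By \eqref{eq:energy}, some $t<d_0$ has $\E[\omega_t\mid H]\le2/(\alpha_0d_0)$.

Given the candidate sets and orders, $(Z_u)$ is a nonnegative martingale. Doob's maximal inequality, started at time $t$, together with \eqref{eq:pure} and Jensen's inequality, gives
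\[
\Pr\Big(X'\in A^*,\ \max_{t\le u<d}Z_u\ge\frac\epsilon2\ \Big|\ H\Big)
\le\frac2\epsilon\,\E\big[Z_t\1(R_t\cap A^*\ne\emptyset)\mid H\big]\le\frac{P(A^*)}4+o(1).
\]
Suppose that $H$ holds, that all cells are heavy, and that this maximum is below $\epsilon/2$. Before time $t$, feature $k$ is not a candidate. From time $t$ on, every split has $\bD_P\le Z_u<\epsilon/2$, and hence $\bD_{P_*}\le\epsilon$ by \eqref{eq:rel}. So $k$ is not recorded. For small $\nu$, it follows that
\[
\Pr(X'\in A,\ k\text{ is not recorded})\ge\alpha_0^{d_0}P(A^*)/2\ge\alpha_0^{d_0}\rho P(A)/2.
\]
Thus $\TP_{\epsilon,d}(S^\pm)\le1-\alpha_0^{d_0}\rho/2+o(1)$. The theorem follows with $\Gamma=\alpha_0^{d_0}\rho/4$. \qed

\subsection{Proofs of the propositions}

\begin{proof}[Proof of Proposition~\ref{prop:structure}]
Call a signal feature \emph{on} if it has the sign it carries in the interactions, and \emph{off} otherwise. Up to sign, $\partial_kg(z)$ is the sum of the $\beta_j$ for which $k\in S_j$ and all other features of $S_j$ are on. It is nonzero exactly when such a $j$ exists. This holds throughout a face if and only if it holds when all free features are off, which proves (a).

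Every basic signed interaction satisfies the criterion in (a). Conversely, let $S^\pm$ be pivotal, take $k\in S$, and take $j$ as in (a). If $S_j=\{k\}$, then $S^\pm$ contains a basic signed interaction. Otherwise $S^\pm$ contains a feature $l\in S_j\setminus\{k\}$ that is on. The criterion applied to $l$ gives some $S_{j'}^\pm\subset S^\pm$. This proves (b).

If the criterion fails at $k$, each $S_j$ containing $k$ has another feature that $S^\pm$ does not fix to be on. These features, at most $r$ in number, are all off on at least a fraction $2^{-r}$ of the face. There $\partial_kg=0$, which proves (c).

For disjoint interactions, the criterion says that $S\subset K$ and that $S^\pm$ contains $S_j^\pm$ whenever $S$ meets $S_j$ and $|S_j|\ge2$. This is (d).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:conditions}]
(a) For a face and a live feature, the mean of $\partial_kg$ is a multilinear polynomial in the thresholds. At threshold vectors with entries $0$ or $1$, it takes the values of $\partial_kg$ on the face. So it is not the zero polynomial, and it vanishes only on a null set. There are finitely many faces and features to consider.

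(b) Here $\partial_kg$ has constant sign. If $k$ is live, then $|\partial_kg|\ge\beta_*$ with conditional probability at least $c^{s-1}$. In the two special cases, each nonzero value of $|\partial_kg|$ is a sum of terms $|\beta_j|$.

For (c) and (d), let $N$ be the indicator of one side of $\gamma_k$. Then
\[
V_k(R)=\E_R\big[(\partial_kg)^2\Var_R(N\mid X_{-k})\big],\qquad\bD_k(R)\ge4\Cov_R(f,N)^2.
\]

(c) Take $N=\1(X_k>\gamma_k)$ after the reflections. Conditioning on a rectangle preserves MTP$_2$. We use two facts about an MTP$_2$ density \cite{kr}: nondecreasing functions are nonnegatively correlated, and their conditional means given some coordinates are nondecreasing in those coordinates. So $\E_R[f\mid X_{-k}]$ and $\E_R[N\mid X_{-k}]$ are nonnegatively correlated. As $0\le\partial_kg\le2$, the law of total covariance gives
\[
\Cov_R(f,N)\ge\E_R\big[\partial_kg\,\Var_R(N\mid X_{-k})\big]\ge V_k(R)/2.
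\]

(d) Let $k\in S_j$, let $N$ indicate that $k$ has its sign in $S_j^\pm$, and let $F$ be the indicator of the $j$th interaction. The groups remain independent given $R$, so
\[
\Cov_R(f,N)=\beta_j\,\E_R[F]\,\E_R[1-N].
\]
By D1, both $\E_R[1-N\mid X_{-k}]$ and its mean are within a factor $\kappa^{-2}$ of the corresponding uniform probability. Hence $\E_R[1-N\mid X_{-k}]\le\kappa^{-4}\E_R[1-N]$. Since $|\beta_j|\le2$,
\[
V_k(R)\le\beta_j^2\kappa^{-4}\E_R[F]\,\E_R[1-N]\le2\kappa^{-4}|\Cov_R(f,N)|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
(a) Let $S_1=\{1,\dots,s-1\}\cup\{j\}$, with $j$ uniform on $\{s,\dots,p\}$. The Kullback--Leibler divergence of one observation from the model $f=0$ is at most $\E f^2=\beta^22^{-s}$. By Fano's inequality, the error probability is at least
\[
1-\frac{n\beta^22^{-s}+\log2}{\log(p-s+1)}.
\]

(b) A tree has at most $n$ nodes of depth $D$, so the path reaches that depth with probability at most $n2^{-D}$. Otherwise, $S^\pm\subset\hat{\mathcal F}_\epsilon$ requires two independent events. The $s$ coins $\xi_k$, $k\in S$, must be right, and every feature of $S$ must lie in one of the first $D$ candidate sets.

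Let $N$ count the features of $S$ that lie in none of them. Then $\E N=sq^D$. Two given features both miss a candidate set with probability at most $q^2$, so $\E N^2\le\E N+(\E N)^2$. By Cauchy--Schwarz, $\Pr(N=0)\le1/(1+sq^D)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:endcut}]
We may assume $\epsilon<1/2$. Order the responses by a noise feature. They remain i.i.d.\ and nondegenerate. Let $\Sigma_j$ be their centered partial sums. The cut after position $j$ has
\[
n\Delta_{P_n}=\frac{(\Sigma_j-j\Sigma_n/n)^2}{j(1-j/n)}.
\]
By Kolmogorov's maximal inequality, the maximum over $\epsilon n\le j\le(1-\epsilon)n$ is $O_P(1)$. The maximum over all $j$ tends to infinity in probability. This is because $\sup_j|\Sigma_j|/\sqrt j=\infty$ almost surely, by the law of the iterated logarithm, while $\Sigma_n/n\to0$.

So, with probability tending to one, the best cut on each noise feature creates a child with fewer than $\epsilon n$ points. No split inside that child has $\Delta_{P_n}>\epsilon$. With probability $q/2$, independently of $\xi_1$, feature 1 is not a candidate at the root and the path enters such a child.
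\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hidden}]
We adapt the coupling of \cite{tkb}. Fix $k\in K$. Grow an auxiliary tree with the same resample, candidate sets and tie-breaking orders, but delete $K\setminus\{k\}$ from every candidate set. As $Y$ is binary, it is independent of $X_k$. So $X_k$ and the $p-s$ noise features are i.i.d.\ and independent of $Y$.

Follow either the coin-tossing path or the path of a given training point. By symmetry, $k$ is among the first $D$ split features of the auxiliary path with probability at most $D/(p-s+1)$. If the first signal split on the true path is on $k$, the two paths agree up to and including that split. So a signal feature occurs among the first $D$ true splits with probability at most $sD/(p-s+1)$.

Taking $D=d$ gives the bound on $\TP$. For DWP, take $D=\lceil2\log_2n\rceil$ and add the probability $n2^{-D}\le1/n$ of reaching depth $D$.

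Example (a) is immediate. For (b), let $\mu_0$ be uniform on $\{0,1\}^6$, and view the coordinates as two triples. Define $\mu_1$ as follows. With probability $1/2$, each triple has exactly two ones, in uniformly random positions. Otherwise, a uniformly chosen triple is all ones and the other is all zeros.

The covariance of $f$ and $\sum_ku_k$ is positive under $\mu_0$. It is negative under $\mu_1$, where the pair equals $(0,4)$ or $(1/2,3)$. So it is zero under some mixture $(1-t)\mu_1+t\mu_0$ with $0<t<1$. By symmetry, $\Cov(f,u_k)=0$ for each $k$ under this mixture.

Let $\gamma=\Pr(u_k=1)\in[1/2,7/12]$, and use it as the threshold of all six features. Given $u$, draw the $X_k$ independently, uniformly on $(0,\gamma]$ if $u_k=1$ and on $(\gamma,1]$ otherwise. The marginals are uniform, the density lies in $[t/64,(12/5)^6]$, and $\E(f\mid X_k)$ is constant. Finally, add independent noise features and draw $Y\in\{-1,+1\}$ with mean $f$.
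\end{proof}

\begin{thebibliography}{99}
\bibitem{basu} S. Basu, K. Kumbier, J. B. Brown and B. Yu. Iterative random forests to discover predictive and stable high-order interactions. \emph{Proc. Natl. Acad. Sci.} 115, 2018.
\bibitem{behr} M. Behr, Y. Wang, X. Li and B. Yu. Provable Boolean interaction recovery from tree ensemble obtained via random forests. \emph{Proc. Natl. Acad. Sci.} 119, 2022. arXiv:2102.11800.
\bibitem{blt} G. Blanc, J. Lange and L.-Y. Tan. Top-down induction of decision trees: rigorous guarantees and inherent limitations. arXiv:1911.07375, 2019.
\bibitem{breiman} L. Breiman. Random forests. \emph{Machine Learning} 45, 2001.
\bibitem{cart} L. Breiman, J. Friedman, R. Olshen and C. Stone. \emph{Classification and Regression Trees}. Wadsworth, 1984.
\bibitem{bdm} A. Brutzkus, A. Daniely and E. Malach. ID3 learns juntas for smoothed product distributions. arXiv:1906.08654, 2019.
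\bibitem{chi} C.-M. Chi, P. Vossler, Y. Fan and J. Lv. Asymptotic properties of high-dimensional random forests. \emph{Ann. Statist.} 50, 2022.
\bibitem{es} B. Efron and C. Stein. The jackknife estimate of variance. \emph{Ann. Statist.} 9, 1981.
\bibitem{losaw} B. Fr\"ohlich, A. Durst and M. Behr. Decorrelated feature importance from local sample weighting. arXiv:2508.06337, 2025.
\bibitem{hoeffding} W. Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58, 1963.
\bibitem{kr} S. Karlin and Y. Rinott. Classes of orderings of measures and related correlation inequalities. I. Multivariate totally positive distributions. \emph{J. Multivariate Anal.} 10, 1980.
\bibitem{mei} T. Mei, Y. Fan, M. Leng and J. Lv. CART random forests as sequential allocation over random opportunity sets: a stochastic-control theory of ensemble risk. arXiv:2605.26675, 2026.
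\bibitem{soonaye} F. Soonaye, R. Pinot and E. Scornet. Noise features as a regularization mechanism in random forests: a population analysis of tree complexity and MDI. arXiv:2612.13104, 2026.
\bibitem{tkb} Y. S. Tan, J. M. Klusowski and K. Balasubramanian. Statistical-computational trade-offs for recursive adaptive partitioning estimators. arXiv:2411.04394, 2024.
\bibitem{vuk} K. Vuk, N. A. Ihlo and M. Behr. Provable recovery of locally important signed features and interactions from random forest. arXiv:2512.11081, 2025.
\end{thebibliography}

\end{document}
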